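\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Local smoothing and global solutions of cubic NLS]{Local smoothing and low regularity global solutions of cubic NLS on $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the defocusing cubic nonlinear Schr\"odinger equation on $\R^2$ is globally well-posed in $H^s(\R^2)$ for $0<s<1$, and that the $H^s$ norm grows more slowly than any positive power of time. This contains the theorem of Colliander and Roy for $s>\frac13$. The proof uses the conservation laws, the linear Strichartz estimates, and one local smoothing estimate whose weight is built from the low frequency mass of the solution. It needs no a priori Morawetz bound, no resonant decomposition, and no dyadic decomposition of the nonlinearity.
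\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nls}
iu_t+\Delta u=F(u):=|u|^2u,\qquad u(0)=u_0\in H^s(\R^2).
\end{equation}
Here $\|f\|_{H^s}:=\|\langle\xi\rangle^s\widehat f\|_{L^2}$, where $\widehat f$ is the unitary Fourier transform and $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. The local theory is classical \cite{CW,Caz}. If $s>0$ and $\|u_0\|_{H^s}\le M$, there are a time $T_l=T_l(s,M)>0$ and a unique solution in $C([-T_l,T_l];H^s)\cap L^4([-T_l,T_l]\times\R^2)$, which depends continuously on $u_0$. Data in $\bigcap_jH^j$ give global solutions that lie in $C^1(\R;H^j)$ for every $j$. We call these solutions \emph{smooth}. They conserve the $L^2$ norm and the energy
\[
E(u):=\frac12\int_{\R^2}|\nabla u|^2\,dx+\frac14\int_{\R^2}|u|^4\,dx .
\]
Global well-posedness in $H^s$ therefore follows once $\|u(T)\|_{H^s}$ is bounded, for smooth solutions, in terms of $T$ and $M$.

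Bourgain \cite{Bou} obtained such a bound for $s>\frac35$. The $I$-method \cite{CKSTT1} and its refinements by resonant decompositions and Morawetz estimates \cite{CKSTT2,FG,CGT} reached $s>\frac25$. Colliander and Roy \cite{CR} combined these refinements to prove global well-posedness for $\frac13<s<1$, with
\begin{equation}\label{CRbound}
\|u(T)\|_{H^s}^2\le C(\|u_0\|_{H^s})\,T^{\frac{1-s}{3s-1}+}\qquad(T\ge1).
\end{equation}
Dodson extended their argument to $s>\frac14$ \cite{D1}, and later proved global well-posedness and scattering in $L^2$ by concentration compactness \cite{D3}. Wang \cite{W1} has recently given a direct proof of the latter theorem, together with a simpler argument for $s>0$. We give a short proof of the following statement.

\begin{thm}\label{main}
Let $0<s<1$. Then \eqref{nls} is globally well-posed in $H^s(\R^2)$. For all $\delta>0$ and $M>0$ there is $C=C(s,\delta,M)$ such that $\|u_0\|_{H^s}\le M$ implies
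\begin{equation}\label{growth}
\|u(T)\|_{H^s}\le C(1+|T|)^{\delta}\qquad\text{for all }T\in\R.
\end{equation}
\end{thm}

For $s>\frac13$, the choice $2\delta=\frac{1-s}{3s-1}$ gives \eqref{CRbound}. Theorem \ref{main} also follows from \cite{D3}, so what is new is the proof. We do not treat $s=0$ or scattering.

Apart from the local theory and the Bernstein and Gagliardo--Nirenberg inequalities, we quote only the Strichartz estimate \cite[Theorem 2.3]{Tao}. Call $(q,r)$ admissible if $2<q\le\infty$ and $\frac1q+\frac1r=\frac12$. For such a pair and any interval $I\ni t_0$,
\begin{equation}\label{str}
\|v\|_{L^q_tL^r_x(I\times\R^2)}\le C_q\big(\|v(t_0)\|_{L^2}+\|iv_t+\Delta v\|_{L^{q'}_tL^{r'}_x(I\times\R^2)}\big).
\end{equation}

We now fix notation. From here on $u$ is a smooth solution with $\|u_0\|_{L^2}\le M$, and $J=[0,\tau]$ is a compact interval. Spacetime norms are taken over $J\times\R^2$, and $\int$ without a domain is an integral over $\R^2$. Constants implicit in $\lesssim$ and $\sim$ may depend on $M$, $s$, $\delta$ and the exponent $k$ of Proposition \ref{bil}. They never depend on $u$, on $J$, on a frequency, or on the small parameters $\eps,\eta,\theta$.

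Fix an even smooth function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $D_j:=-i\partial_j$ and $N>0$, put
\[
P_N:=\chi(D_1/N)\chi(D_2/N),\qquad Q_N:=1-P_N,\qquad P:=P_1,\qquad Q:=Q_1 .
\]
We say that $f$ has \emph{frequency at most $N$} if $\widehat f$ is supported in $[-N,N]^2$. In that case $P_Nf=f$.

The symbol $f^*$ stands for a spatial convolution $\mu*|f|$, where $\mu$ is a positive measure on $\R^2$ that is independent of time and has mass $\lesssim1$. The measure may change at each occurrence. For example, $|f|$, $|P_Nf|$ and $|Q_Nf|$ are all bounded by $f^*$. We have $\|f^*\|_{L^p}\lesssim\|f\|_{L^p}$, and in an integral $\int f^*|g|$ the star can be moved from $f$ to $g$.

The whole proof is about the quantity
\[
B(N):=\sup_{y\in\R^2}\|u(t,x+y)\,(Q_Nu)(t,x)\|_{L^2_{t,x}} .
\]
It controls the nonlinearity above frequency $N$ in the following way. Write
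\[
\ell_N:=P_{N/16}u,\qquad h_N:=u-\ell_N,\qquad G_N:=F(u)-F(\ell_N),
\]
and drop the subscript when $N=1$. Since $F(\ell_N)$ has frequency at most $3N/8$,
\begin{equation}\label{G}
Q_NF(u)=Q_NG_N,\qquad |G_N|\lesssim u^*u^*|h_N| .
\end{equation}
Minkowski's inequality and then the Cauchy--Schwarz inequality give
\begin{equation}\label{pair}
\|u^*h_N^*\|_{L^2_{t,x}}\lesssim B(N/16),\qquad
\int_J\!\int u^*u^*h_N^*h_N^*\,dx\,dt\lesssim B(N/16)^2 .
\end{equation}

The rest of the paper runs as follows. Section \ref{sec:summary} describes the closest earlier work. Section \ref{sec:gwp} deduces Theorem \ref{main} from two propositions. The first, proved in Section \ref{sec:acl}, bounds the variation of a modified energy by $B(1/16)^2$. The second, proved in Section \ref{sec:bil}, shows that $B(1/16)$ is small on intervals of any polynomial length.

To estimate $B(N)$ we split its first factor at frequency $\eta N$, with $\eta$ small. The lower part moves slowly compared with $Q_Nu$, and local smoothing gains a factor $\eta^{1/2}$. The upper part has small mass. We place it in a space close to $L^\infty_tL^2_x$, and we place $Q_Nu$ in a Strichartz space close to $L^2_tL^\infty_x$. Missing the endpoint costs a small power of $|J|$, which the small mass pays for. Both bounds are \emph{linear} in the values of $B$ at lower frequencies, so a weighted supremum over $N$ closes the estimate.

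\section{Summary of \cite{W1} and \cite{SZ}}\label{sec:summary}

No result of these papers is used below, but several of our ingredients appear in them.

Wang \cite{W1} uses the modified energy \eqref{ME}, a version of the functional of \cite{CKSTT1}, and for $s>0$ he works on intervals of polynomial length. He bootstraps three quantities: this energy, an $L^2_{t,x}$ norm of translated low--high products, and the $L^4_{t,x}$ norm of the solution above an intermediate frequency. The products are estimated with the bilinear virial identity of Planchon and Vega \cite{PV}, and Duhamel terms with the Christ--Kiselev lemma. The $L^4_{t,x}$ bound takes a further argument, which compares two frequency cutoffs and counts the intervals of a partition of time. Our Proposition \ref{acl} is a variant of his energy estimate.

Su and Zhao \cite{SZ} treat the cubic equation on $\R^3$. They pair high frequency mass with low frequency energy in one direction, using a weight with narrow Fourier support so that each error has two high frequency factors. Comparable frequencies are handled by interaction Morawetz estimates. The result is a recurrence for dyadic bilinear norms, which they close with a crude polynomial bound at a lower frequency. Such a weight and such a recurrence both occur in Section \ref{sec:bil}.

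Recurrences of this kind go back to Dodson's long time Strichartz estimates \cite{D2}, which rest on the endpoint estimate available in dimensions $d\ge3$. In two dimensions he used the estimates of \cite{PV} instead \cite{D3}. Lemma \ref{smooth} is proved by the positive commutator method of Kato and Doi \cite{Kato,Doi}. Its functional is a smoothed version of one half of the functional in \cite{PV}; see also \cite{W2}.

Our argument is shorter for two reasons. First, the nearly endpoint estimate \eqref{upper} treats all comparable frequencies at once and is linear in $B$. This removes the $L^4_{t,x}$ bootstrap, the counting argument and the Christ--Kiselev transfer, and only the modified energy is bootstrapped. Second, Lemma \ref{smooth} uses only the mass identity for the low frequencies, and it applies the momentum identity to an antiderivative of the whole high frequency part. There is then no pressure term to estimate and no dyadic sum.

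\section{Proof of global well-posedness in $H^s(\R^2)$, $1>s>0$}\label{sec:gwp}

Define
\begin{equation}\label{ME}
\E(f):=E(Pf)+\tfrac12\|Qf\|_{L^2}^2,\qquad
\omega_N(f):=\big\|\min(|\xi|/N,1)\widehat f\,\big\|_{L^2}.
\end{equation}
By Plancherel's theorem and the inequality $\|g\|_{L^4}^4\lesssim\|g\|_{L^2}^2\|\nabla g\|_{L^2}^2$, every $f$ with $\|f\|_{L^2}\le M$ satisfies
\begin{equation}\label{coer}
\E(f)\sim\omega_1(f)^2,\qquad
\|Q_Nf\|_{L^2}\lesssim N^{-1}\E(f)^{1/2}\quad(0<N\le1).
\end{equation}
The next two propositions are proved in Sections \ref{sec:acl} and \ref{sec:bil}.

\begin{prop}[Almost conservation law]\label{acl}
We have
\[
\sup_{t\in J}|\E(u(t))-\E(u_0)|\lesssim B(1/16)^2 .
\]
\end{prop}

\begin{prop}[Long time bilinear estimate]\label{bil}
Let $k\ge1$ and $\theta>0$. There is $\eps_0=\eps_0(M,k,\theta)>0$ such that, if
\[
0<\eps\le\eps_0,\qquad |J|\le\eps^{-k},\qquad \sup_{t\in J}\E(u(t))\le2\eps^2,
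\]
then $B(1/16)\le\theta\eps$.
\end{prop}

Granting them, we prove Theorem \ref{main} in three steps. Put $k:=(2+1/\delta)/s$. By time reversal we may take $T\ge0$.

\begin{enumerate}
\item \textbf{Bootstrap.} Suppose that $\E(u_0)\le\eps^2$ with $0<\eps\le\eps_0$. If $\tau\le\eps^{-k}$ and $\E(u(t))\le2\eps^2$ on $[0,\tau]$, the two propositions improve this bound to $(1+C\theta^2)\eps^2$. Fix $\theta$ so that $C\theta^2\le\frac12$. By continuity,
\begin{equation}\label{boot}
\E(u(t))\le2\eps^2\qquad\text{for }0\le t\le\eps^{-k}.
\end{equation}

\item \textbf{Scaling.} Let $0<\|u_0\|_{H^s}\le M$ and $N\ge1$. The function
\[
u^N(t,x):=N^{-1}u(t/N^2,x/N)
\]
is a smooth solution with the same $L^2$ norm as $u$, and $\omega_1(u^N(N^2t))=\omega_N(u(t))$. Set $\eps:=\E(u^N(0))^{1/2}$. By \eqref{coer},
\[
\eps\sim\omega_N(u_0)\le MN^{-s},\qquad\text{so}\qquad \eps^{-k}\gtrsim N^{2+1/\delta}.
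\]
If $N\ge N_0:=C(1+T)^\delta$ with $C$ large, then $\eps\le\eps_0$ and $N^2T\le\eps^{-k}$. Applying \eqref{boot} to $u^N$ gives
\begin{equation}\label{omega}
\omega_N(u(T))\lesssim\omega_N(u_0)\qquad\text{for all }N\ge N_0 .
\end{equation}

\item \textbf{Accounting.} Since $0<s<1$, summing geometric series gives
\[
\|f\|_{H^s}^2\sim\|f\|_{L^2}^2+\sum_{N=1,2,4,\dots}N^{2s}\omega_N(f)^2 .
\]
Use $\omega_N(u(T))\le M$ for $N<N_0$ and \eqref{omega} for $N\ge N_0$. Then
\[
\|u(T)\|_{H^s}^2\lesssim N_0^{2s}+\|u_0\|_{H^s}^2\lesssim(1+T)^{2\delta},
\]
which is \eqref{growth} for smooth solutions.

For general $u_0\in H^s$, apply this to the data $P_nu_0$, which converge to $u_0$ in $H^s$ and have no larger norm. On any bounded time interval, \eqref{growth} gives these solutions a common local existence time. Finitely many applications of the local theory show that the solution with data $u_0$ exists on that interval, obeys \eqref{growth}, and depends continuously on $u_0$. \qed
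\end{enumerate}

\section{Proof of the almost conservation law}\label{sec:acl}

By \eqref{pair} it is enough to show that
\begin{equation}\label{dE}
\Big|\frac{d}{dt}\E(u)\Big|\lesssim\int u^*u^*h^*h^*\,dx .
\end{equation}
Since $P\ell=\ell$, we have $Qu=Qh$ and $w:=Pu=\ell+Ph$. By \eqref{G},
\[
\frac{d}{dt}\,\frac12\|Qu\|_{L^2}^2=\im\int\overline{Q^2h}\;G\,dx,
\]
and this obeys the bound in \eqref{dE}.

Next put $H(f):=-\Delta f+F(f)$. Then $iw_t=H(w)+R$, where
\[
R:=PF(u)-F(w)=PG-\big(F(w)-F(\ell)\big).
\]
Consequently
\begin{equation}\label{dEw}
\frac{d}{dt}E(w)=\im\int\overline{H(w)}R\,dx
=\im\int\overline{\big(H(w)-H(\ell)\big)}R\,dx+\im\int\overline{H(\ell)}R\,dx .
\end{equation}
Bernstein's inequality gives $\|w\|_{L^\infty}+\|\ell\|_{L^\infty}\lesssim1$, and $\Delta P$ has an integrable kernel. Hence
\[
|H(w)-H(\ell)|\lesssim h^*,\qquad |H(\ell)|\lesssim u^*,\qquad |R|\lesssim G^*+u^*u^*h^* .
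\]
The first term on the right of \eqref{dEw} therefore obeys the bound in \eqref{dE}, once the star is moved from $G$ to the other factor.

In the second term we may replace $R$ by $F(u)-F(w)$, because $PH(\ell)=H(\ell)$. Expanding $F(\ell+h)$ and $F(\ell+Ph)$ around $\ell$ and subtracting, we get
\[
F(u)-F(w)=2|\ell|^2Qh+\ell^2\,\overline{Qh}+O(u^*h^*h^*).
\]
The functions $\overline{H(\ell)}|\ell|^2$ and $\overline{H(\ell)}\ell^2$ have frequency at most $5/8$, while $\widehat{Qh}$ vanishes on $[-1,1]^2$. So the two terms linear in $Qh$ contribute zero. The remainder obeys the bound in \eqref{dE}. \qed

\section{Proof of the long time bilinear estimate}\label{sec:bil}

The interaction of widely separated frequencies is controlled by the following lemma, which holds on an interval of any length.

\begin{lem}[Local smoothing]\label{smooth}
There is $C_0=C_0(M)\ge1$ such that, whenever $L>0$ and $N\ge C_0L$,
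\begin{multline*}
\sup_{y\in\R^2}\|(P_Lu)(t,x+y)\,(Q_Nu)(t,x)\|_{L^2_{t,x}}^2\\
\lesssim\frac LN\Big[\big(1+B(L/16)^2\big)\|Q_Nu\|_{L^\infty_tL^2_x}^2+B(N/16)^2\Big].
\end{multline*}
\end{lem}

We first show how it implies the proposition.

\subsection{Proof of Proposition \ref{bil}}

We begin with a crude bound. Let $I\subset J$ be an interval of length at most $1$. The quartic part of $\E$ controls $Pu$ in $L^4(I\times\R^2)$, and \eqref{str} with $q=r=4$ controls $Qu$. This gives
\[
\|u\|_{L^4(I\times\R^2)}\lesssim\eps^{1/2}+\|u\|_{L^4(I\times\R^2)}^3 .
\]
For small $\eps$, continuity in the right endpoint of $I$ yields $\|u\|_{L^4(I\times\R^2)}\le1$. Summing over such intervals,
\begin{equation}\label{crude}
\|u\|_{L^4_{t,x}}^4\lesssim\eps^{-k},\qquad\text{and so}\qquad B(N)\lesssim\eps^{-k/2}\quad\text{for all }N>0 .
\end{equation}

Let $0<\eta\le1/C_0$ be a constant to be chosen, and assume $\eps\le\eta^6$. Take $\eps^{1/2}\le N\le1$ and $L:=\eta N$. By \eqref{coer},
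\begin{equation}\label{mass}
\|Q_Nu\|_{L^\infty_tL^2_x}\lesssim\eps/N\le\eps^{1/2},\qquad
\|Q_Lu\|_{L^\infty_tL^2_x}\lesssim\eta^{-1}\eps^{1/2}.
\end{equation}
Put $q:=16k$ and $\frac1r:=\frac12-\frac1q$, so that both $(q,r)$ and $(r,q)$ are admissible. H\"older's inequality gives
\[
\|f\|_{L^q_tL^r_x}\le\|f\|_{L^\infty_tL^2_x}^{1-4/q}\|f\|_{L^4_{t,x}}^{4/q}.
\]
Since $1-4/q\ge3/4$, it follows from \eqref{crude} and \eqref{mass} that
\[
\|u\|_{L^q_tL^r_x}\lesssim\eps^{-1/16},\qquad
\|Q_Lu\|_{L^q_tL^r_x}\lesssim\eta^{-1}\eps^{3/8}\eps^{-1/16}.
\]
Now apply \eqref{str} to $Q_Nu$ with the pair $(r,q)$. We have $\frac1{r'}=\frac12+\frac1q$ and $\frac1{q'}=\frac12+\frac1r$, so \eqref{G} and \eqref{pair} give
\[
\|Q_Nu\|_{L^r_tL^q_x}\lesssim\frac\eps N+\|u^*\|_{L^q_tL^r_x}\|u^*h_N\|_{L^2_{t,x}}
\lesssim\eps^{-1/16}\Big(\frac\eps N+B(N/16)\Big).
\]
Multiplying the last two bounds, we obtain
\begin{equation}\label{upper}
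\sup_y\|(Q_Lu)(t,x+y)\,(Q_Nu)(t,x)\|_{L^2_{t,x}}\lesssim\eta^{-1}\eps^{1/4}\Big(\frac\eps N+B(N/16)\Big).
\end{equation}
Here $\eta^{-1}\eps^{1/4}\le\eta^{1/2}$. Since $u=P_Lu+Q_Lu$, Lemma \ref{smooth}, \eqref{mass} and \eqref{upper} give the recurrence
\begin{equation}\label{rec}
B(N)\lesssim\eta^{1/2}\Big(\frac\eps N+B(N/16)\Big)+\eps^{1/2}B(\eta N/16)\qquad(\eps^{1/2}\le N\le1).
\end{equation}

Let $p:=k+3$ and $X:=\sup_{0<N\le1}N^pB(N)$, which is finite by \eqref{crude}. For $N\le\eps^{1/2}$, \eqref{crude} gives $N^pB(N)\lesssim\eps^{3/2}\le\eta^{1/2}\eps$. For the remaining $N$, multiply \eqref{rec} by $N^p$. Altogether,
\[
X\lesssim\eta^{1/2}\eps+\big(\eta^{1/2}+\eps^{1/2}\eta^{-p}\big)X ,
\]
with a constant depending only on $M$ and $k$. If $\eta$ is small, and $\eps_0$ is small in terms of $\eta$, the last term can be absorbed. Then $B(1/16)\le16^pX\lesssim\eta^{1/2}\eps$, and $\eta$ can be chosen so that this gives $B(1/16)\le\theta\eps$. \qed

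\subsection{Proof of Lemma \ref{smooth}}

Both sides are invariant under the scaling $u\mapsto u^L$, so we may take $L=1$. Write $w:=Pu$.

\medskip\noindent\textbf{Step 1: The weight.}
Fix a Schwartz function $\varphi\ge0$ on $\R$ with integral $1$ and Fourier support in $[-\frac12,\frac12]$. Put $\Psi:=\varphi*\arctan$ and $\psi:=\Psi'$. Then $\Psi$ is bounded and has Fourier support in $[-\frac12,\frac12]$, while $\psi(\sigma)\sim\langle\sigma\rangle^{-2}$ and $|\psi''|\lesssim\psi$. Define
\[
a(t,x_1):=\int\Psi(x_1-y_1)|w(t,y)|^2\,dy,\qquad
\rho:=\partial_1a=\int\psi(x_1-y_1)|w(t,y)|^2\,dy .
\]
The properties of $\Psi$ and $\psi$ give
\begin{equation}\label{w1}
|a|\lesssim1,\qquad|\partial_1^2\rho|\lesssim\rho,\qquad
\rho(t,x_1+\sigma)\lesssim\langle\sigma\rangle^2\rho(t,x_1).
\end{equation}
Since $w=P_2w$ and $P_2$ has a Schwartz kernel, the Cauchy--Schwarz inequality gives
\[
|w(t,x)|^2+|\partial_1w(t,x)|^2\lesssim\int\langle x-y\rangle^{-5}|w(t,y)|^2\,dy .
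\]
It follows that
\begin{equation}\label{w2}
|w(t,x)|^2\lesssim\rho(t,x_1),\qquad
\int\psi(x_1-y_1)|\partial_1w(t,y)|^2\,dy\lesssim\rho(t,x_1).
\end{equation}

\medskip\noindent\textbf{Step 2: The weight moves slowly.}
We claim that there is a function $e(t)\ge0$ with
\begin{equation}\label{w3}
|\partial_ta(t,x_1)|\lesssim\rho(t,x_1)+e(t),\qquad\int_Je(t)\,dt\lesssim B(1/16)^2 .
\end{equation}
Fix $x_1$ and put $\phi(y):=\Psi(x_1-y_1)$. The mass identity
\[
\partial_t|w|^2=-2\operatorname{div}\im(\overline w\nabla w)+2\im\big(\overline w\,PF(u)\big)
\]
gives
\[
\partial_ta=-2\int\psi(x_1-y_1)\im(\overline w\,\partial_1w)\,dy+2\im\int\overline{P(\phi Pu)}\,F(u)\,dy .
\]
The first term is $O(\rho)$ by \eqref{w2}. For the second, let $Sf:=P(\phi Pf)-\phi f$. This operator is self-adjoint on $L^2$. If $f$ has frequency at most $\frac12$, then $\phi f$ has frequency at most $1$, and so $Sf=0$. In particular $S\ell=SF(\ell)=0$. As $\phi\,\overline uF(u)$ is real, the second term equals
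\[
2\im\int\overline{Su}\,F(u)\,dy=2\im\int\overline{Sh}\;G\,dy .
\]
We have $|Sh|\lesssim h^*$, with a measure that does not depend on $x_1$. Thus \eqref{w3} holds with $e(t):=\int h^*|G|\,dy$, by \eqref{G} and \eqref{pair}.

\medskip\noindent\textbf{Step 3: The momentum identity.}
Let $Q^{(j)}:=1-\chi(D_j/N)$ and $v:=Q^{(1)}u$. We will show that
\begin{equation}\label{goal}
\int_J\!\int\rho|v|^2\,dx\,dt\lesssim\frac1N\Big[\big(1+B(1/16)^2\big)\|v\|_{L^\infty_tL^2_x}^2+B(N/16)^2\Big].
\end{equation}
The proof uses only \eqref{w1} and \eqref{w3}, so it also applies to any fixed translate of $a$. By \eqref{w2} and $\|v\|_{L^2}\le\|Q_Nu\|_{L^2}$, this gives the bound of the lemma for $w(t,x+y)\,Q^{(1)}u(t,x)$, uniformly in $y$. By symmetry the same holds for $Q^{(2)}$. Since
\[
Q_N=Q^{(1)}+\chi(D_1/N)Q^{(2)},
\]
the lemma then follows from Minkowski's inequality.

To prove \eqref{goal}, let $K$ be the multiplier with symbol $(1-\chi(2\xi_1/N))/(i\xi_1)$. It is convolution in $x_1$ with $\kappa(Nx_1)$, where
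\[
\kappa(\sigma):=\mathbf 1_{\sigma>0}-\int_{-\infty}^\sigma\gamma(\sigma')\,d\sigma'
\]
and $\gamma$ is the Schwartz kernel of $\chi(2D_1)$. As $\gamma$ has integral $1$, the function $\kappa$ is bounded and rapidly decreasing. Hence $|Kf|\lesssim N^{-1}f^*$. Put $z:=Kv$, so that $\partial_1z=v$. The Cauchy--Schwarz inequality and the last bound in \eqref{w1} give
\begin{equation}\label{z}
\|z\|_{L^2}\lesssim N^{-1}\|v\|_{L^2},\qquad\int\rho|z|^2\,dx\lesssim N^{-2}\int\rho|v|^2\,dx .
\end{equation}
The operator $Q^{(1)}$ annihilates $\ell_N$ and $F(\ell_N)$. Therefore $v=Q^{(1)}h_N$, and $g:=iz_t+\Delta z$ equals $KQ^{(1)}G_N$. It follows that
\begin{equation}\label{force}
|v|+N|z|\lesssim h_N^*,\qquad|\partial_1g|+N|g|\lesssim G_N^* .
\end{equation}

The momentum identity for $z$ reads
\[
\partial_t\im(\overline z\,\partial_1z)=-2\operatorname{div}\re(\nabla\overline z\,\partial_1z)+\tfrac12\partial_1\Delta|z|^2+\re(\overline g\,\partial_1z-\overline z\,\partial_1g).
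\]
Integrating it against $a(t,x_1)$, we find
\begin{align*}
2\int\rho|v|^2\,dx={}&\frac{d}{dt}\int a\im(\overline zv)\,dx+\frac12\int(\partial_1^2\rho)|z|^2\,dx\\
&-\int(\partial_ta)\im(\overline zv)\,dx-\re\int a\,(\overline gv-\overline z\,\partial_1g)\,dx .
\end{align*}
By \eqref{w1}, \eqref{w3} and \eqref{z}, the second and third terms on the right are
\[
O\Big(\frac1N\int\rho|v|^2\,dx+\frac{e(t)}N\|v\|_{L^2}^2\Big).
\]
The first part of this is absorbed by the left side when $N\ge C_0$. Now integrate over $J$. The total derivative contributes $O(N^{-1}\|v\|_{L^\infty_tL^2_x}^2)$ by \eqref{z}. The term with $e(t)$ contributes $O(N^{-1}B(1/16)^2\|v\|_{L^\infty_tL^2_x}^2)$ by \eqref{w3}. Finally, by \eqref{force}, \eqref{G} and \eqref{pair}, the term with $g$ contributes
\[
\lesssim\frac1N\int_J\!\int|G_N|\,h_N^*\,dx\,dt\lesssim\frac1NB(N/16)^2 .
\]
This proves \eqref{goal}, and with it Lemma \ref{smooth} and Theorem \ref{main}. \qed

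\end{document}
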